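# Longest increasing paths in randomly ordered regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of a graph independent uniform time-stamps. We determine the first-order length of the longest path with increasing time-stamps in every nearly $d$-regular graph whose vertex connectivity is of order $d$, provided that $d$ is at least logarithmic in the number $n$ of vertices. The answer depends on $n$ and $d$ alone. It is $(e+o(1))d$ when $\log n\ll d\ll n$, and we find the constants at both ends of this range. For paths from a given vertex we only need $d\to\infty$. Earlier sharp results concern complete graphs and mean-field random graphs. Ours cover all connected vertex-transitive graphs in this range of degrees, including the hypercube, as well as random geometric graphs.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph, and attach to its edges independent *time-stamps*, uniform on $[0,1]$. A path is *increasing* if its time-stamps increase along it. We write $L(G)$ for the largest number of edges in an increasing path, and $L(G,v)$ for the same maximum over paths starting at $v$. Paths do not repeat vertices. The corresponding quantities for *trails*, which may repeat vertices but not edges, are denoted $T(G)$ and $T(G,v)$.

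When edges represent contacts, increasing paths are the possible chains of transmission. Whether they join all pairs of vertices has been studied for Erdős–Rényi graphs [8] and for random geometric graphs [3]. Here we ask how long they can be.

The question goes back to Chvátal and Komlós [10], who considered the worst ordering of the edges of $K_n$. Graham and Kleitman [15] solved their problem for trails, and Bucić et al. [6] proved a nearly linear lower bound for paths. Lavrov and Loh [16] proposed the random version, and Martinsson [17] proved their conjecture that $L(K_n)=n-1$ asymptotically almost surely (a.a.s.).

The work closest to ours is that of Angel, Ferber, Sudakov and Tassion [2]. They showed that a.a.s. $T(K_n)=(e+o(1))n$, and that $L(G(n,p))=(e+o(1))np$ for $\log n\ll np\ll n$. Broutin, Kamčev and Lugosi [5] treated $G(n,p)$ with $np$ of order $\log n$. Burova and Calvillo [7] studied inhomogeneous random graphs with a positive kernel at the same density.

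In all of these sharp results, the underlying graph is complete or has independent edges. We solve the random problem for arbitrary well-connected, nearly regular graphs, with no assumption of randomness, symmetry or spectral gap. Put
$$\varphi(\alpha)=\alpha(1-\alpha)^{(1-\alpha)/\alpha}\quad(0<\alpha<1),\qquad \varphi(1)=1.$$
Since $(\log\varphi)'(\alpha)=-\alpha^{-2}\log(1-\alpha)>0$, this is an increasing bijection of $(0,1]$. Moreover $\varphi^{-1}(p)\sim ep$ as $p\to0$.

**Theorem 1.1.** *Let $G=G_n$ be a graph with $n$ vertices and maximum degree $d=d_n$ such that:*

**[A1]** *$d\to\infty$, and the minimum degree is $(1-o(1))d$.*

**[A2]** *For some fixed $c>0$, the graph is $cd$-vertex-connected.*

*Let $v=v_n$ be any vertex. Then the following hold in probability.*

*(i) $L(G,v)=(1+o(1))\,n\,\varphi^{-1}(d/n)$.*

*(ii) If $d/\log n\to\infty$, then also $L(G)=(1+o(1))\,n\,\varphi^{-1}(d/n)$.*

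*(iii) If $(\log n)/d\to\lambda\in(0,\infty)$, then $L(G)=(x_\lambda+o(1))d$, where $x_\lambda>e$ solves $x\log(x/e)=\lambda$.*

When $d=o(n)$, the value in (i) and (ii) is $(e+o(1))d$.

A connected vertex-transitive graph of degree $d$ has connectivity at least $2d/3$ (Watkins [19]), so the theorem applies to every sequence of such graphs with $d\to\infty$. For the hypercube it gives $L(Q_d,v)\sim ed$ and $L(Q_d)\sim x_{\log 2}\,d$, where $x_{\log 2}\approx3.344$. For Paley graphs and for $K_{n/2,n/2}$ it gives the same value $\varphi^{-1}(1/2)\,n\approx0.773\,n$.

Next, consider the random geometric graph with $n$ points and radius $r$ on the unit torus of fixed dimension $m$, where $nr^m/\log n\to\infty$. Chernoff's bound gives [A1] a.a.s. For [A2], cut the torus into cubes of side comparable to $\min(r,1)$, small enough that points in equal or neighbouring cubes are adjacent. A.a.s. every cube holds at least $cd$ points, so deleting fewer than $cd$ vertices leaves the graph connected. Hence $L(G)\sim n\varphi^{-1}(p_r)$, where $p_r$ is the volume of a ball of radius $r$.

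Assumption [A2] cannot be replaced by mere connectedness. Take $d$ disjoint copies of $K_d$ and join a new vertex to one vertex of each. This graph satisfies [A1] but has no path with more than $2d$ edges. There is no such obstruction for trails.

**Theorem 1.2.** *Under* [A1] *alone, $T(G,v)=(e+o(1))d$ in probability. If $d/\log n\to\infty$, the same holds for $T(G)$.*

We do not determine $L(G)$ when $d=o(\log n)$, nor the least connectivity under which Theorem 1.1 remains true.

Section 2 proves the upper bounds by counting paths. Section 3 proves the lower bounds by joining short paths found in consecutive time windows.

By passing to subsequences, we assume throughout that $d/n\to p\in[0,1]$. We write $d_U(u)$ for the number of neighbours of $u$ in a set $U$. For fixed $\alpha\in(0,1)$ and $k=\alpha n+O(1)$, Stirling's formula gives
$$\binom nk=\varphi(\alpha)^{-k}e^{o(n)}.\tag{1}$$

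## 2. Upper bound: no longer increasing path

The upper bounds in both theorems follow from the next proposition, together with the trivial bound $L(G)<n$ when $p=1$.

**Proposition 2.1.** *(a) For every $k\ge1$, we have $\mathbf P\{T(G,v)\ge k\}\le(ed/k)^k$ and $\mathbf P\{T(G)\ge k\}\le n(ed/k)^k$.*

*(b) If $p>0$, and $\alpha<1$ satisfies $\varphi(\alpha)>p$, then a.a.s. $L(G)\le\alpha n$.*

Part (b) needs two lemmas, which we use again in Section 3. A *break* in a sequence of vertices is a pair of consecutive terms that are not adjacent.

**Lemma 2.2.** *Let $p>0$ and $r=o(n)$, and fix $\eta>0$. Uniformly in $U\subseteq V$, the number of orderings of $U$ with at most $r$ breaks is at most*
$$e^{o(n)}\prod_{u\in U}\frac{d_U(u)+\eta d}{e}.$$

*Proof.* Add to $G[U]$ a set of $r+1$ new vertices, adjacent to all other vertices, and let $M$ be the adjacency matrix. Take an ordering of $U$ with at most $r$ breaks and an ordering of the new vertices. Insert one new vertex at each break and place the rest at the end. The resulting sequences are distinct, and each traces a directed Hamilton cycle. Each such cycle is traced by at most $2n$ sequences. Hence the number of orderings is at most $2n\operatorname{per}(M)/(r+1)!$.

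Brègman's theorem [4] states that a $0$–$1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. We have $(x!)^{1/x}=x/e+O(\log(x+1))$. So for large $n$, the row of $u\in U$ contributes at most $(d_U(u)+\eta d)/e$. The new rows contribute at most $(2n)^{r+1}$, and $(2n)^{r+1}/(r+1)!=e^{o(n)}$. ∎

**Lemma 2.3.** *Let $p>0$. There is a family $\mathcal Y$ of $\exp(O(\sqrt n\log n))$ functions $V\to[0,1]$ such that for every $U\subseteq V$, some $y\in\mathcal Y$ satisfies*
$$\max_{u\in V}|y(u)-d_U(u)/d|=O(n^{-1/5}).$$

We call such a $y$ a *profile* of $U$.

*Proof.* Let $\mathcal Y$ consist of the functions $u\mapsto\min(1,\sqrt n\,d_{U'}(u)/d)$ with $|U'|\le2\sqrt n$. Given $U$, form $U'$ by keeping each vertex of $U$ independently with probability $n^{-1/2}$. By Chernoff's bound, with positive probability $|U'|\le2\sqrt n$ and $|d_{U'}(u)-n^{-1/2}d_U(u)|\le n^{3/10}$ for all $u$. ∎

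*Proof of Proposition 2.1.* At most $d^k$ trails with $k$ edges start at a given vertex, and each is increasing with probability $1/k!$. This proves (a).

For (b), let $k=\lceil\alpha n\rceil$, and group the $k$-subsets of $V$ by profile. Any profile $y$ that occurs satisfies $\sum_uy(u)\le k+o(n)$. Maclaurin's inequality therefore gives
$$\sum_{|U|=k}\ \prod_{u\in U}(y(u)+2\eta)\le\binom nk(\alpha+3\eta)^k$$
for large $n$. By Lemmas 2.2 and 2.3, the number of paths with $k$ vertices is at most
$$e^{o(n)}\binom nk\Big(\frac{(\alpha+3\eta)d}{e}\Big)^k.$$
Dividing by $(k-1)!$ and using (1), the expected number of increasing ones is at most
$$e^{o(n)}\Big(\frac{(1+3\eta/\alpha)\,p}{\varphi(\alpha)}\Big)^k.$$
This tends to zero if $\eta$ is small. ∎

## 3. Lower bound: a long increasing path

We work in the *Poisson model*, in which each edge rings at the times of an independent rate-one Poisson process on $[0,\infty)$. A trail is *feasible* in an interval $I$ if its successive edges ring at some times $t_1<t_2<\cdots$ in $I$. We prove the following two statements under [A1] and [A2].

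**Proposition 3.1.** *Let $p=0$, and fix $\varepsilon>0$ and $\kappa\ge1$. With probability $1-o(1)$, uniformly in $v$, some path from $v$ with $\lfloor\kappa d\rfloor$ edges has rings $t_1<t_2<\cdots$ satisfying*
$$t_i\le(1+\varepsilon)\frac{i}{ed}+\varepsilon\qquad\text{for all }i.$$

**Proposition 3.2.** *Let $p>0$, and fix $\alpha$ with $\varphi(\alpha)<p$. For every $\varepsilon>0$, a.a.s. some path from $v$ with at least $(1-\varepsilon)\alpha n$ edges is feasible in $[0,1]$.*

The proofs alternate two kinds of time window. *Tight* windows take almost all of the time, and in each of them the second moment method gives a short path of nearly optimal speed. *Generous* windows are used to reach the start of the next short path through a reserved set of vertices. When $p=0$ we choose the short paths one at a time. When $p>0$ they compete for vertices, and we choose them all at once.

Short increasing paths are joined across time windows in [2], and tight and generous windows are combined in [3]. Reserved sets of vertices are a standard device for Hamilton cycles [18].

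### 3.1. From uniform time-stamps to time windows

By the first lemma, the two propositions imply the lower bounds in Theorem 1.1(i) and (ii).

**Lemma 3.3.** *For any family of trails, the probability that some member is increasing under uniform time-stamps is at least the probability that some member is feasible in $[0,1]$.*

*Proof.* Replace the Poisson processes by single uniform times, one edge at a time. At the step for an edge $f$, condition on the times of all other edges. If a member avoiding $f$ is feasible, the replacement changes nothing. Otherwise, since a trail uses $f$ at most once, the event says that $f$ has a time in a certain measurable set $B\subseteq[0,1]$. Its probability changes from $1-e^{-|B|}$ to $|B|$, which is at least as large. ∎

We next treat the tight windows. A *system* is a tuple $\pi=(\pi^1,\dots,\pi^W)$ of directed paths with $b$ edges each. The *slot* $(w,i)$ holds the $i$th directed edge of $\pi^w$. A *run* of a set $J$ of slots is a maximal subset of $J$ consisting of consecutive slots with the same $w$. Let $c(J)$ be the number of runs. A random system is *$(R,\delta)$-spread* if
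$$\mathbf P\{\pi|_J=\sigma\}\le R^{-|J|}\delta^{c(J)}$$
for every set $J$ of slots and every assignment $\sigma$ of directed edges to $J$.

**Lemma 3.4.** *For every $\varepsilon>0$ there are constants $s\in\mathbb N$ and $C$ with the following property. Let $s$ divide $b$, let $R\ge C$, and consider an $(R,\delta)$-spread system. Let $I_1,\dots,I_W$ be disjoint intervals of length $(1+\varepsilon)b/(eR)$. With probability at least $\exp(-C\delta Wb)$, some $\pi$ in the support of the system has $\pi^w$ feasible in $I_w$ for every $w$.*

*Proof.* Cut each $I_w$ into $b/s$ *cells* of length $\tau=(1+\varepsilon)s/(eR)$, and assign $s$ consecutive slots to each cell, in order. Let $\rho$ be the probability that a given path with $s$ edges is feasible in a cell. Put $\theta=(1+\varepsilon)^{-1/2}$. Taking first $s$ and then $R$ large, Stirling's formula gives
$$\rho\ge e^{-s\tau}\tau^s/s!\ge(\theta R)^{-s}.$$

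Let $F_\pi$ be the event that, in every cell, the part of $\pi$ assigned to it is feasible. Let $Z$ be the average of $\rho^{-Wb/s}\mathbf 1_{F_\pi}$ over the random system, so that $\mathbf EZ=1$. Different cells are independent. Hence $\mathbf EZ^2$ is the average, over independent systems $\pi$ and $\pi'$, of a product with one factor for each cell. That factor is $\rho^{-2}$ times the probability that both parts are feasible in the cell.

Suppose the two parts share $j$ undirected edges. If $j=0$, the factor is $1$. If $j=s$, it is at most $\rho^{-1}\le(\theta R)^s$. If $0<j<s$, then $2s-j$ given edges must ring in the cell, so the factor is at most
$$\tau^{2s-j}(\theta R)^{2s}\le C_1(\theta R)^j,\qquad C_1=\max(1,\tau\theta R)^{2s}.$$
Note that $C_1$ depends only on $\varepsilon$.

Let $J$ be the set of slots of $\pi'$ whose edge is used by $\pi$ in the same cell. A cell with $0<j<s$ contains an end of a run of $J$. The product is therefore at most $C_1^{2c(J)}(\theta R)^{|J|}$.

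Given $\pi$ and $J$, there are at most $(2s)^{c(J)}$ possibilities for $\pi'|_J$. Indeed, each run holds a subpath of some $\pi^w$, in one of its two directions, and this subpath is determined by its first directed edge. Consequently
$$\mathbf EZ^2\le\sum_J\theta^{|J|}(2sC_1^2\delta)^{c(J)}\le\Big(1+2sC_1^2\delta\sum_{j\ge1}\theta^j\Big)^{Wb}\le e^{C\delta Wb}.$$
The second inequality describes $J$ by the first slots and the lengths of its runs. Finally, $\mathbf P\{Z>0\}\ge1/\mathbf EZ^2$. ∎

The generous windows rest on the following estimate.

**Lemma 3.5.** *Fix $\gamma,K>0$, and let $a/\log d\to\infty$. Let $H$ be a graph with all degrees in $[\gamma d,d]$, and let $M\le\min(Kd,|V(H)|)$. Suppose that at least $\gamma d$ edges leave every nonempty set of fewer than $M$ vertices. Fix $u\in V(H)$ and an interval of length $a/d$. With probability $1-o(1)$, uniformly in these choices, at least $M$ vertices are reached from $u$ by paths that are feasible in the interval and have at most $3a$ edges.*

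*Proof.* The expected number of feasible paths from $u$ with $j=\lceil3a\rceil$ edges is at most $a^j/j!=o(1)$. So we may ignore the condition on length.

The set of reached vertices is a Markov chain, in which a vertex joins at rate equal to its number of reached neighbours. Divide its growth into at most $4K/\gamma+1$ stages. A stage ends when $\lceil\gamma d/4\rceil$ further vertices have joined, or when $M$ vertices have been reached.

Suppose a stage starts from the set $A$. At most $2|A|/\gamma=O(d)$ vertices outside $A$ have $\gamma d/2$ or more neighbours in $A$. Each of them joins at rate at least $\gamma d/2$, so all of them join within expected time $O((\log d)/d)$.

A vertex that joins after this has more than $\gamma d/2$ neighbours outside $A$. While the stage lasts, at least $\gamma d/4$ of those are unreached. Once $j$ such vertices have joined, the total rate is thus at least $\max(j,1)\gamma d/4$. For $j=0$ this is the assumption on leaving edges. Summing the reciprocals of these rates shows that the stage has expected duration $O((\log d)/d)$. Markov's inequality completes the proof. ∎

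We now choose the reserved vertices. The lemma below is a local variant of the theorem of Censor-Hillel et al. [9] on connectivity under vertex sampling. We give a proof because we do not assume $d\gg\log n$.

**Lemma 3.6.** *Assume* [A1] *and* [A2]*, and fix $\varepsilon\in(0,1/2)$ and $K\ge1$. There is $\gamma>0$ such that, for large $n$, some set $X\subseteq V$ has the following properties.*

*(a) $d_X(u)=(\varepsilon+o(1))d$, uniformly in $u\in V$.*

*(b) If $Y\subseteq X$ and $|Y|\le\gamma d$, then every nonempty $A\subsetneq X\setminus Y$ with $|A|\le Kd$ sends at least $\gamma d$ edges to $X\setminus(Y\cup A)$.*

*Proof.* Set
$$q=\lceil6K/\varepsilon\rceil,\qquad\beta=K/q^2,\qquad c'=\min(c,\varepsilon/2),\qquad\gamma=\min(\varepsilon\beta,\varepsilon^2c')/8.$$
Call two vertices *close* if they have at least $\beta d$ common neighbours. Every vertex is close to itself.

Let $Q$ be a set of fewer than $q$ vertices with pairwise distances at most $q$, and let $Q^*$ be the set of vertices close to a member of $Q$. Fix a maximum matching $M_Q$ between $Q^*$ and its complement. By König's theorem and [A2],
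$$|M_Q|\ge\min(cd,|Q^*|,|V\setminus Q^*|).$$

Put each vertex in $X$ independently with probability $\varepsilon$, and consider two types of bad event.

- For vertices $u,u'$ at distance at most two, possibly equal, the number of their common neighbours in $X$ differs from its mean by more than $d^{2/3}$.
- For a set $Q$ with $|M_Q|\ge c'd$, fewer than $\varepsilon^2c'd/2$ edges of $M_Q$ lie inside $X$.

Each event has probability $\exp(-\Omega(d^{1/3}))$. Each is determined by a ball of bounded radius, so it is mutually independent of all but $d^{O(1)}$ of the others. By the Lovász local lemma, some $X$ avoids them all. This gives (a).

Suppose that (b) fails for $Y$ and $A$. Let $Y'$ consist of $Y$ and the neighbours of $A$ in $X\setminus(Y\cup A)$. Then $|Y'|\le2\gamma d$, and $A$ is a union of components of $G[X\setminus Y']$. Every vertex of $G$ has at least $\varepsilon d/2$ neighbours in $X\setminus Y'$. A vertex of $X\setminus(Y\cup A)$ has fewer than $\gamma d$ of them in $A$, so $G[X\setminus Y']$ also has a component outside $A$. Every component has at least $\varepsilon d/2$ vertices.

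Replace $A$ by one of its components. Its minimum degree is at least $\varepsilon d/2$, so its diameter is at most $3|A|/(\varepsilon d/2)\le q$. Let $Q\subseteq A$ be a maximal set in which no two distinct vertices are close. Then $|Q|<q$, since the neighbourhoods of $q$ such vertices would cover at least $q\varepsilon d/2-q^2\beta d>Kd$ vertices of $A$. By maximality, $A\subseteq Q^*$.

Conversely, a vertex of $Q^*\cap(X\setminus Y')$ shares more than $2\gamma d$ neighbours in $X$ with some member of $Q$. One of these lies outside $Y'$, so the vertex belongs to $A$. Thus $Q^*\cap(X\setminus Y')=A$.

It follows that $Q^*$ and its complement both have at least $\varepsilon d/2$ vertices, and so $|M_Q|\ge c'd$. More than $2\gamma d$ edges of $M_Q$ then lie inside $X$, and one of them avoids $Y'$. This edge joins $A$ to another component of $G[X\setminus Y']$, a contradiction. ∎

Given $X$, write $G'=G-X$, with vertex set $V'$, order $n'$ and maximum degree $d'$. Summing (a) over $u$ gives $|X|=(\varepsilon+o(1))n$. Hence $G'$ satisfies [A1], with $n'\sim(1-\varepsilon)n$ and $d'\sim(1-\varepsilon)d$.

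The last two lemmas are used in the following form.

**Connection step.** *Let $a/\log d\to\infty$. Suppose that a path ending at $u$ has used a set $Y$ of $o(d)$ vertices of $X$, and let an interval of length $2a/d$ be given. With probability $1-o(1)$, there are $\min(\lfloor Kd\rfloor,|X\setminus Y|)$ vertices of $X\setminus Y$ that can be reached from $u$ in this interval by a feasible path using at most $3a+1$ further vertices, all in $X\setminus Y$.*

Indeed, with probability $1-o(1)$ an edge from $u$ to $X\setminus Y$ rings in the first half of the interval. In the second half, apply Lemma 3.5 to $G[X\setminus Y]$.

### 3.2. Proof of Proposition 3.1

We may assume $\varepsilon<1/2$. Take $s$ from Lemma 3.4, and fix an integer $\ell$ with $4^{1/\ell}\le1+\varepsilon$. Put $K_0=7(\ell+1)\kappa$ and $K=2K_0+10$, and take $X$ from Lemma 3.6. Let $a=(\log d)^2$, let $b$ be the least multiple of $s\ell$ above $(\log d)^3$, and let $R=4^{-1/\ell}d'$.

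We first show that the vertices already used obstruct only $O(d)$ starting points.

**Lemma 3.7.** *Let $Z\subseteq V'$ with $|Z|\le3\kappa d$. For large $n$ there is $U\subseteq V'\setminus Z$ with $|V'\setminus U|\le K_0d$ that has the following property. For every $A'\subseteq U$ with $|A'|\ge d$, there is an $(R,128/d')$-spread random path with $b$ edges in $G'-Z$ that starts in $A'$.*

*Proof.* Let $P$ be the adjacency matrix of $G'$ divided by $d'$. Let $Q(u,w)$ be $(d')^{-\ell}$ times the number of walks with $\ell$ edges from $u$ to $w$ in $G'-Z$. Both matrices are symmetric. For sets $D,D'$, write $Q(D,D')$ for the sum of the corresponding entries. The row sums of $P$ lie in $[1-o(1),1]$, so every $D\subseteq V'$ satisfies
$$Q(D,V')\ge(1-o(1))|D|-\sum_{i=0}^{\ell}P^i(D,Z)\ge(1-o(1))|D|-(\ell+1)|Z|.$$

Start from $V'$, and repeatedly delete a vertex whose $Q$-weight to the current set is less than $1/4$. Let $U$ be the final set and $D=V'\setminus U$. Charging each pair to whichever member was deleted first gives $Q(D,V')\le|D|/2$. Hence $|D|\le K_0d$. Also $U\cap Z=\emptyset$, and from each vertex of $U$ there are at least $(d')^\ell/4$ walks with $\ell$ edges in $G'-Z$ that end in $U$.

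Choose $x_0$ uniformly in $A'$. Generate $x_1,\dots,x_b$ in blocks of $\ell$ steps, choosing each block uniformly among the walks just described. Given the earlier blocks, the probability that $m\ge1$ specified positions of a block hold specified vertices is at most $4(d')^{-m}$.

A run of $j$ slots specifies $j+1$ consecutive vertices, which meet at most $j/\ell+3$ blocks. Different runs specify disjoint sets of positions. Since $|A'|\ge d'$, the walk satisfies the spread inequality with parameters $(R,64/d')$. It repeats a vertex with probability at most $4b^2/d'\le1/2$. Conditioning it to be a path at most doubles every probability. ∎

We grow a path from $v$ in $N=\lceil2\kappa d/b\rceil$ rounds. Each round has three consecutive time intervals, of lengths
$$2a/d,\qquad1/d,\qquad(1+\varepsilon)b/(eR).$$
At the start of a round, let $Y$ and $Z$ be the vertices of the current path in $X$ and in $V'$. The construction will ensure that $|Y|\le1+N(3a+1)=o(d)$ and $|Z|\le1+N(b+1)\le3\kappa d$. Take $U$ from Lemma 3.7.

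In the first interval, the connection step reaches a set $A\subseteq X\setminus Y$ of $\lfloor Kd\rfloor$ vertices with probability $1-o(1)$. Here we use that $|X|\gg d$. At least $|A|d/2-K_0d^2\ge4d^2$ edges join $A$ to $U$.

In the second interval, each $z\in U$ is reached from $A$ independently, with probability
$$1-e^{-d_A(z)/d}\ge\frac{d_A(z)}{2d}.$$
These probabilities sum to at least $2d$. So with probability $1-o(1)$ we reach a set $A'\subseteq U$ of at least $d$ vertices.

In the third interval, apply Lemmas 3.7 and 3.4 with $W=1$. With probability at least $\exp(-128Cb/d')=1-o(1)$, some path with $b$ edges in $G'-Z$ starts in $A'$ and is feasible.

If all three steps succeed, append this path, together with the route through $X\setminus Y$ that leads to its first vertex. The result is again a path. Otherwise, leave the current path unchanged.

Given the past, each round succeeds with probability $1-o(1)$, uniformly. The number $F$ of failed rounds is therefore $o(N)$ with probability $1-o(1)$. Each round lasts $(1+\varepsilon+o(1))b/(eR)$, and the $i$th edge has been added by the end of round $\lceil i/b\rceil+F$. Thus, for $i\le\kappa d$,
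$$t_i\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\cdot\frac{i}{ed}+o(1).$$
Since $\varepsilon$ is arbitrary, the proposition follows. ∎

### 3.3. Proof of Proposition 3.2

The main task is to construct a spread system of disjoint paths with the right value of $R$. Counting cycle covers by permanents is a standard method (see [13]). Obtaining a spread family by fixing an over-represented part is an idea from [1].

**Lemma 3.8.** *Let $G$ satisfy* [A1] *with $p>0$. Fix $\alpha,\varepsilon\in(0,1)$ and $s\in\mathbb N$, and put*
$$R_0=\frac{\alpha d}{e\varphi(\alpha)},\qquad R=(1-\varepsilon)R_0.$$
*There is an $(R,n^{-1/2})$-spread system of $W$ vertex-disjoint paths with $b$ edges each, where $s$ divides $b$, $\log n\ll b\le(\log n)^2$, and $Wb=(\alpha+o(1))n$.*

*Proof.* Let $k=\lfloor\alpha n\rfloor$. A *test set* is the neighbourhood of a vertex, or a set $\{u:y(u)>t\}$ with $y\in\mathcal Y$ and $t\in\mathbb R$. There are $\exp(O(\sqrt n\log n))$ test sets. Call a $k$-set $S$ *balanced* if
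$$\big||S\cap B|-\alpha|B|\big|\le n^{4/5}\quad\text{for every test set }B.$$
By Hoeffding's inequality, at least half of all $k$-sets are balanced. A balanced set has $d_S(u)=(\alpha+o(1))d$ for all $u$. Integrating over level sets also gives
$$\sum_{u\in S}g(y(u))=\alpha\sum_{u\in V}g(y(u))+o(n)\tag{2}$$
for every fixed bounded nondecreasing function $g\ge0$, uniformly in $y\in\mathcal Y$.

*Step 1: a large family of sequences.* Fix a balanced $S$, and let $D$ be the maximum degree of $G[S]$. Define an $S\times S$ matrix with entries $1/D$ on edges, $1-d_S(u)/D=o(1)$ on the diagonal, and zero elsewhere. It is doubly stochastic. The Egorychev–Falikman theorem [11, 12] states that the permanent of such a matrix is at least $k!/k^k$, which exceeds $e^{-k}$.

Give each cycle, and each permutation, a weight equal to the product of its entries. The loops have total weight $o(n)$. The directed cycles of length $j\ge2$ have total weight at most $k/(jD)$. So all cycles together have weight $w=o(n)$, and the permutations with exactly $j$ cycles have total weight at most $w^j/j!$. Hence, for some $r=o(n)$ not depending on $S$, the permutations with at most $r$ cycles have total weight at least $e^{-k}/2$.

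Take such a permutation of positive weight, with $j$ nontrivial cycles and $f$ fixed points. Write each nontrivial cycle as a path beginning at its least vertex. List these paths in any order, followed by the fixed points in any order. The *pattern* of the resulting sequence is the set of $j$ positions at which the paths end. The sequence and its pattern determine the permutation.

Each permutation yields $j!\,f!$ pairs of a sequence and a pattern. Its weight is at most $D^{f-k}$, and $f!\ge D^fe^{-o(n)}$ because $f\le r$. The sum of $1/j!$ over all pairs arising from $S$ is therefore at least $(D/e)^ke^{-o(n)}$.

Now sum over balanced $S$ and use (1). There are only $e^{o(n)}$ patterns. So for one pattern, with $j$ paths say, the family $\mathcal F$ of sequences obtained satisfies
$$|\mathcal F|\ge j!\,R_0^k\,e^{-o(n)}.\tag{3}$$
Every member of $\mathcal F$ has a balanced vertex set and at most $r$ breaks.

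*Step 2: few completions.* Prescribe the vertices at $t$ positions that form at most $n/\sqrt{\log n}$ intervals. We claim that, uniformly in these choices,
$$\text{at most }R_0^{k-t}e^{o(n)}\text{ members of }\mathcal F\text{ agree with the prescription.}\tag{4}$$

We may assume that at least one member agrees. Let $T$ be the set of prescribed vertices and $y$ a profile of $T$. Fix $\eta>0$ with $\beta=\alpha+2\eta<1$. If $S\supseteq T$ is balanced, then for large $n$ and all $u$,
$$y(u)\le\beta,\qquad d_{S\setminus T}(u)+\eta d\le(\beta-y(u))d.$$

Deleting the prescribed positions from an agreeing member with vertex set $S$ leaves an ordering of $S\setminus T$ with $o(n)$ breaks. By Lemma 2.2, the number of agreeing members is at most
$$e^{o(n)}\Big(\frac de\Big)^{k-t}\sum_{\substack{S\supseteq T\\|S|=k}}\ \prod_{u\in S\setminus T}(\beta-y(u))\le e^{o(n)}\Big(\frac de\Big)^{k-t}(1-\beta)^{-(n-k)}\prod_{u\notin T}(1-y(u)).\tag{5}$$
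The inequality follows by expanding the last product, with $1-y(u)=(\beta-y(u))+(1-\beta)$.

To bound that product, let $g(x)=-\log(1-x)$ on $[0,\beta]$, and fix one balanced $S\supseteq T$. By (2),
$$\sum_{u\notin T}g(y(u))=\frac1\alpha\sum_{u\in S\setminus T}g(y(u))+\frac{1-\alpha}\alpha\sum_{u\in T}g(y(u))+o(n).$$
In the first sum use $g(x)\ge x$. In the second use the tangent line at $\alpha$, in the form
$$(1-\alpha)g(x)\ge x-\alpha+(1-\alpha)g(\alpha).$$
We have $\sum_{u\in V}y(u)=t+o(n)$ by [A1], and hence $\sum_{u\in S}y(u)=\alpha t+o(n)$ by (2). It follows that
$$\sum_{u\notin T}g(y(u))\ge t\,\frac{(1-\alpha)g(\alpha)}{\alpha}-o(n)=t\log\Lambda-o(n),\qquad\text{where }\Lambda=\frac{\alpha}{\varphi(\alpha)}.$$
Also $(1-\alpha)^{-(n-k)}=\Lambda^ke^{O(1)}$ and $R_0=d\Lambda/e$. So (5) is at most $R_0^{k-t}e^{O(\eta)n+o(n)}$. As $\eta$ is arbitrary, this proves (4).

Comparing (3) with the case $t=0$ of (4) gives $j!\le e^{o(n)}$, so that $j=o(n/\log n)$.

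*Step 3: a spread subfamily.* Regard pairs of consecutive positions as slots. For a set $J$ of slots, put $\psi(J)=R^{-|J|}n^{-c(J)/2}$, and let $\mathcal F(J,\sigma)$ be the set of members of $\mathcal F$ that agree with $\sigma$ on $J$. Choose $(J_0,\sigma_0)$ to maximise $|\mathcal F(J,\sigma)|/\psi(J)$.

Write $m=|J_0|$ and $h=c(J_0)$, so that $J_0$ covers $m+h$ positions. Comparison with $J=\emptyset$ gives
$$|\mathcal F(J_0,\sigma_0)|\ge R_0^k\,R^{-m}\,n^{-h/2}\,e^{-o(n)}.$$
The left side is trivially at most $n^{k-m-h}$. Since $R$ and $R_0$ are of order $n$, we get $h=O(n/\log n)$. We may therefore apply (4), which gives
$$(R_0/R)^m\,(R_0/\sqrt n)^h\le e^{o(n)}.$$
Hence $m=o(n)$ and $h=o(n/\log n)$.

Discard the positions covered by $J_0$, and the at most $r$ positions after the last path of the pattern. The other $k-o(n)$ positions split into at most $j+h=o(n/\log n)$ intervals, each holding a path. Choose a multiple $b$ of $s$ with $\log n\ll b\le(\log n)^2$ and $b(j+h)=o(n)$. Cut the intervals into blocks of $b+1$ positions, and discard the remainders. This gives $W$ blocks, with $Wb=(\alpha+o(1))n$.

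Let $\pi$ be the restriction to these blocks of a uniform member of $\mathcal F(J_0,\sigma_0)$. If $J$ is a set of slots inside the blocks, then $J$ and $J_0$ share no position, so $\psi(J_0\cup J)=\psi(J_0)\psi(J)$. By maximality, $\mathbf P\{\pi|_J=\sigma\}\le\psi(J)$ for every $\sigma$. ∎

We can now prove Proposition 3.2. It suffices to consider small $\varepsilon$, for which
$$\frac{(1+\varepsilon)\varphi(\alpha)}{(1-\varepsilon)p}<1.\tag{6}$$
Take $s$ from Lemma 3.4, and take $X$ from Lemma 3.6 with $\varepsilon/2$ in place of $\varepsilon$ and with $K=2/p$. Apply Lemma 3.8 to $G'$, noting that $d'/n'\to p$. Put $a=\sqrt{b\log n}$, so that $\log n\ll a\ll b$.

Lay out consecutive windows $I_1,\dots,I_W$ of length $(1+\varepsilon)b/(eR)$, each preceded by a gap of length $3a/d$. The gaps have total length $o(1)$. The total length of the windows tends to the left side of (6). So everything fits in $[0,1]$.

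We combine the second moment bound with concentration, in the manner of Frieze [14]. Let $N$ be the maximum, over $\pi$ in the support of the system, of the number of $w$ for which $\pi^w$ is feasible in $I_w$. Lemma 3.4 gives
$$\mathbf P\{N=W\}\ge\exp(-C\sqrt n).$$
The windows are independent, and changing the rings in one of them changes $N$ by at most one. By the bounded differences inequality,
$$\mathbf P\{N=W\}\le\exp\big(-2(W-\mathbf EN)^2/W\big).$$
Since $W\gg\sqrt n$, it follows that $\mathbf EN=(1-o(1))W$. As $N\le W$, a.a.s. $N=(1-o(1))W$.

Condition on the rings in the windows, and fix a system $\pi$ attaining $N$. Discard its infeasible paths, and the path containing $v$ if there is one. Starting from $v$, treat the remaining paths in order.

In the gap before $I_w$, the connection step reaches every unused vertex of $X$ with probability $1-o(1)$. In the last third of the gap, again with probability $1-o(1)$, an edge from one of these vertices to the first vertex of $\pi^w$ rings. If both events occur, append the connecting route and $\pi^w$. Otherwise skip $\pi^w$. At most $1+W(3a+1)=o(d)$ vertices of $X$ are ever used, so the connection step applies throughout.

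A.a.s. only $o(W)$ paths are skipped. The final path is feasible in $[0,1]$, and it has at least
$$(1-o(1))Wb=(1-\varepsilon/2-o(1))\alpha n$$
edges. ∎

### 3.4. Extension to logarithmic degree

We prove the lower bound in Theorem 1.1(iii). Fix $x\in(e,x_\lambda)$ and a small $\varepsilon>0$. Put
$$k=\lfloor xd\rfloor,\qquad s_i=(1+\varepsilon)\frac{i}{ed}+\varepsilon,\qquad t=(1+\varepsilon)\frac xe+\varepsilon>1.$$
By Proposition 3.1 and Markov's inequality, a.a.s. at least $n/2$ vertices have a *witness*. This is a path with $k$ edges from that vertex, together with rings $t_1<\dots<t_k$ along it such that $t_i\le s_i\le t$. Fix one witness for each such vertex.

Suppose that two witnesses share a ring, and consider the earliest shared one. Their parts before it are two walks that end at endpoints of its edge and use disjoint sets of rings. These walks determine the two starting vertices. By the Mecke formula, the expected number of pairs of witnesses that share a ring is at most
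$$\frac{ndt}{2}\Big(2\sum_{i=1}^k\frac{(ds_i)^{i-1}}{(i-1)!}\Big)^2.$$
Since $i\le eds_i$, each summand is at most
$$e\,(eds_i/i)^i\le e\cdot\exp(\varepsilon i+\varepsilon ed).$$
So a.a.s. at most $n\exp(3\varepsilon(x+e)d)$ pairs share a ring. By Turán's theorem, there are then at least $n\exp(-3\varepsilon(x+e)d)/12$ witnesses no two of which share a ring.

Keep each ring in $[0,t]$ independently with probability $1/t$, and divide all times by $t$. The result is the Poisson model on $[0,1]$. The chosen witnesses survive independently, each with probability $t^{-k}$. The expected number of survivors is at least
$$\exp\big((\lambda-x\log(x/e)-O(\varepsilon)-o(1))\,d\big),$$
which tends to infinity when $\varepsilon$ is small. Hence a.a.s. some witness survives, and Lemma 3.3 gives $L(G)\ge k$ a.a.s. This completes the proof of Theorem 1.1. ∎

### 3.5. Extension to trails

It remains to prove the lower bound in Theorem 1.2. Fix $\varepsilon\in(0,1/2)$, put $R=(1-\varepsilon)d$, and take $a$ and $b$ as in Section 3.2. We grow a trail from $v$ in rounds. Each round has two intervals, of lengths $a/d$ and $(1+\varepsilon)b/(eR)$, and adds two paths if it succeeds.

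There are $O(d/b)$ rounds in $[0,1]$, and each uses at most four edges at any vertex. So for large $n$, the graph $H$ of unused edges always has minimum degree at least $R$.

In the first interval, apply Lemma 3.5 to $H$ with $\gamma=1/4$ and $M=\lfloor d/4\rfloor$. With probability $1-o(1)$, we reach $M$ vertices $z$ by paths $\Gamma_z$ with at most $3a$ edges.

Choose one such $z$ uniformly, and run a simple random walk on $H$ from $z$ for $b$ steps. With probability $1-o(1)$, the walk repeats no vertex and does not return to $\Gamma_z$. Conditioned on this event, it is an $(R,2/M)$-spread path. By Lemma 3.4, with probability $1-o(1)$ some path in its support is feasible in the second interval. We then append it, preceded by the corresponding $\Gamma_z$. If either step fails, we leave the trail unchanged.

A.a.s. all but a vanishing fraction of the rounds succeed, so the trail has at least $(1-o(1))eR/(1+\varepsilon)$ edges. Applying Lemma 3.3 and letting $\varepsilon\to0$ completes the proof. ∎
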